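\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title[The largest sporadic Fano hypersurfaces]{The largest sporadic Fano hypersurfaces\\ in weighted projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

A hypersurface of degree $d$ in $\p(a_0,\dots,a_n)$ is {\it quasi smooth} if its affine cone is smooth away from the origin. Under a mild coprimality condition, it is a Fano orbifold exactly when its {\it index} $I=a_0+\cdots+a_n-d$ is positive. It is {\it anticanonically embedded} if $I=1$. Already for $I=1$ there are infinitely many families, and the classification problem is to separate the infinite series from the sporadic examples.

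In low dimensions this was done by computer. For $I=1$, Johnson and Koll\'ar treated $n=3$ in \cite{jk1} and $n=4$ in \cite{jk}. In the second case they found 48 series and 4442 sporadic examples. Those with the biggest weight are a pair of degree $336960$. They conjectured that in every dimension all series have weights
$$
\bigl(2,\ kb_1,\dots,kb_{n-1},\ k(b_1+\cdots+b_{n-1})-1\bigr).
$$
Brown and Kasprzyk \cite{bk} verified this for $n=5$, where there are 1597 series and 1233322 sporadic examples. They also observed that only 25 of the 48 series are well formed, and they classified some cases of higher index. For surfaces of any index see \cite{paem}.

In higher dimensions the sporadic examples can be enormous. Totaro and Wang \cite[Theorem 5.1]{tw} constructed some whose degree is doubly exponential in $n$. The natural scale is the sequence
$$
y_0=1,\quad y_{j+1}=y_j(y_j+1),\qtq{that is,} 1,\ 2,\ 6,\ 42,\ 1806,\ 3263442,\dots
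$$
The numbers $s_j=y_j+1$ form Sylvester's sequence.

This paper has two main results. Neither depends on a computer search.

First, we treat all dimensions and all indices. Every quasi smooth family with
$$
d>\max\{y_n(y_n-1),\ 3Iy_{n-1}^3\}
$$
belongs to an infinite series, and we describe the shape of these series (\ref{all.thm}). This statement also covers weights which are not well formed, and in that generality the constant $y_n(y_n-1)$ is optimal for every $n$. An effective form of the Johnson--Koll\'ar conjecture follows (\ref{jk.cor}).

Second, we find the largest degree $d_n$ of a sporadic anticanonically embedded quasi smooth Fano hypersurface for every $n\geq 6$, that is, in all the dimensions not covered by the lists (\ref{main.thm}). It is given by an explicit recursion (\ref{ex.say}) and satisfies
$$
y_n^2/12.7<d_n<y_n^2/10.6.
$$
Exactly 2 sporadic families reach it if $n$ is even, and exactly 4 if $n$ is odd. For instance,
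$$
d_6=10\,572\,177\,221\,499\,323\,842\,122\,096.
$$

As in \cite{jk}, we start with the linear equations expressing quasi smoothness at the vertices. Their principal minors yield inequalities between sums and products of the weights. Similar inequalities govern lattice simplices with one interior lattice point \cite{av, akn}, and we exploit them by a variant of Soundararajan's argument on Egyptian fractions \cite{sound}. Our extremal equations consist of pure powers and loops of odd length, like those of \cite{tw}, but the loops alternate between large and small weights. An alternation of this kind occurs in the klt Calabi--Yau examples of Esser, Totaro and Wang \cite{etw}.

\begin{defn}\label{ws.defn}
We work over ${\mathbb C}$ and assume that $n\geq 2$. A {\it weight system} $(a;d)=(a_0,\dots,a_n;d)$ consists of positive integers with $a_i<d$ and $\gcd(a_0,\dots,a_n)=1$. It is {\it quasi smooth} if a general polynomial of weighted degree $d$ has no critical point outside the origin. By \cite[8.1]{fletch} or \cite[\S 2]{hk}, this is equivalent to the following.
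$$
\begin{array}{l}
\mbox{For every nonempty $J\subset\{0,\dots,n\}$ there are at least $|J|$ indices $w$}\\
\mbox{such that some monomial $x_w\prod_{j\in J}x_j^{p_j}$ has degree $d$.}
\end{array}
\eqno{(\ref{ws.defn}.1)}
$$
A weight system is {\it well formed} if any $n$ of the $a_i$ are coprime. For $n\geq 4$, quasi smoothness then implies that the adjunction formula holds \cite[6.14, 6.17]{fletch}. So for $n\geq 4$ the families of anticanonically embedded quasi smooth Fano hypersurfaces correspond to the well formed quasi smooth weight systems of index 1.

A {\it series} is a sequence of quasi smooth weight systems
$$
\bigl(a+tu;\ d+t\textstyle\sum u_i\bigr),\quad t=0,1,2,\dots,
\qtq{where} 0\neq u\in\z_{\geq 0}^{n+1}.
$$
The index is constant along a series. A weight system is {\it standard} if, up to order, it is
$$
\bigl(2,\ kb_1,\dots,kb_{n-1},\ k\textstyle\sum b_i-1;\ 2k\sum b_i\bigr)
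$$
with $k$ odd and $(b_1,\dots,b_{n-1};2\sum b_i)$ quasi smooth. These are the members of the series found in \cite{jk}.
\end{defn}

\begin{say}[A weight bigger than $d/2$]{\ }\label{split.say}

Let $(a;d)$ be quasi smooth of index $I\geq 1$ with $a_0>d/2$. A general polynomial of degree $d$ is $x_0G+H$, where $G$ and $H$ do not involve $x_0$. By (\ref{ws.defn}.1), $G$ has a linear term, say $x_1$. Take $G$ as the new coordinate $x_1$, and absorb into $x_0$ the terms of $H$ divisible by $x_1$. The polynomial becomes
$$
x_0x_1+F(x_2,\dots,x_n),\qtq{and} a_2+\cdots+a_n=I.
$$
In particular $I\geq n-1$. Condition (\ref{ws.defn}.1) holds for $(a_2,\dots,a_n;d)$, and it still holds if $d$ is increased by a multiple of $a_1\cdots a_n$. So $u=(a_1\cdots a_n,0,\dots,0)$ defines a series. Its members are well formed if $(a;d)$ is.
\end{say}

\begin{say}[The vertex equations]{\ }\label{vert.say}

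Now let $(a;d)$ be quasi smooth of index $I\geq 1$ with all $a_i\leq d/2$. Set $V=\{0,\dots,n\}$ and $q_i=a_i/d$. For each $i$ choose a monomial of degree $d$ of the form
$$
x_i^{m_i}\qtq{or} x_i^{m_i}x_{e(i)},\qtq{with} m_i\geq 2,\ e(i)\neq i.
$$
(If $x_ix_j$ has degree $d$, then so does $x_i^2$.) In the second case draw an arrow $i\to e(i)$. This gives a directed graph $\Gamma$ on $V$. In the first case, any term with subscript $e(i)$ is read as $0$. The matrix $A$ whose rows are the exponents of these monomials satisfies $Aq=\one$, where $\one=(1,\dots,1)^t$.

For $K\subset V$ let $A_K$ be the principal submatrix and $D_K=\det A_K$. The cycles of $\Gamma$ are disjoint. So $D_K$ is the product of one factor $\prod_{i\in C}m_i-(-1)^{|C|}$ for each cycle $C\subset K$ and one factor $m_i$ for each remaining $i\in K$. In particular $D_K>0$. Put $Q^K=A_K^{-1}\one$ and $\beta^K=(A_K^t)^{-1}\one$, extended by $0$ outside $K$. Thus
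$$
m_iQ^K_i=1-Q^K_{e(i)},\qquad m_i\beta_i^K=1-\sum_{h\to i}\beta^K_h
\qquad (i\in K).
\eqno{(\ref{vert.say}.1)}
$$
Finally set
$$
\rho_K=1-\sum_i Q_i^K=1-\sum_i\beta_i^K,\qquad R_K=D_K\rho_K,\qquad
\lambda_v^K=1-\sum_{h\to v}\beta_h^K.
$$
The $D_KQ^K_i$, the $D_K\beta^K_i$ and $R_K$ are integers, and $D_\emptyset=R_\emptyset=1$. Note that $Q^V=q$ and $\rho_V=-I/d$.

We call $N\subset V$ {\it critical} if $\rho_N\leq 0$ and $\rho_K>0$ for every $K\subsetneq N$. Critical sets exist, and they have at least 2 elements.
\end{say}

\begin{lem}\label{lin.lem} Let $K\subset N\subset V$.
\begin{enumerate}
\item $1/(2m_i)\leq Q_i^K\leq 1/m_i$ for $i\in K$.
\item If $K$ is contained in a critical set, then $0<\beta_i^K\leq 1/m_i$ for $i\in K$.
\item $\rho_K-\rho_N=\sum_{v\in N\setminus K}\lambda^K_vQ^N_v$.
\item $D_K\prod_{i\in K}Q_i^N\leq 1$.
\item If $N$ is critical and $K\neq N$, then
$1-\sum_{i\in K}Q_i^N\geq R_K\prod_{i\in K}Q_i^N$.
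\end{enumerate}
\end{lem}

Proof. By (\ref{vert.say}.1), $Q^K$ and $\beta^K$ are the unique fixed points of two affine maps. The first one sends the box $\prod_{i\in K}[0,1/m_i]$ into $\prod[1/(2m_i),1/m_i]$, so Brouwer's theorem gives (1). In (2), the set $K'=\{h\in K: h\to i\}$ is a proper subset of $K$ and contains no arrow. Hence $1-\sum_{h\in K'}1/m_h=\rho_{K'}>0$. So the second map sends the box into $\prod(0,1/m_i]$, and (2) follows in the same way.

Multiply the equation $m_iQ_i^N+Q^N_{e(i)}=1$ by $\beta_i^K$ and sum over $i\in K$. We get
$$
\sum_{i\in K}Q_i^N+\sum_{v\in N\setminus K}(1-\lambda_v^K)Q_v^N=1-\rho_K,
$$
which is (3). The matrix $A_K\operatorname{diag}(Q_i^N)_{i\in K}$ has nonnegative entries and row sums at most 1, so Hadamard's inequality gives (4). In (5) we have $\lambda_v^K\leq 1$ by (2). Thus $1-\sum_{i\in K}Q_i^N\geq R_K/D_K$, and we apply (4).\qed

\begin{lem}\label{comp.lem}
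Let $r\geq 1$ and $q_0\geq\cdots\geq q_r>0$ with $\sum q_i\geq 1$. Assume that there are $\kappa_l>0$ with
$$
1-\sum_{i<l}q_i\geq \kappa_l\prod_{i<l}q_i\qtq{for} 1\leq l\leq r.
$$
Set $Y_0=\kappa_0=1$ and $Y_{l+1}=Y_l(Y_l+\kappa_{l+1})/\kappa_l$.
\begin{enumerate}
\item $\prod q_i\geq \kappa_r/Y_r^2$.
\item If all $\kappa_l=1$, then $q_r\geq 1/y_r$.
\item If all $\kappa_l=1$ and $\prod q_i\leq\eta\leq\sum q_i-1$, then $1/\eta\leq y_r(y_r-1)$.
\end{enumerate}
\end{lem}

Proof. Put $\bar q_l=Y_l/Y_{l+1}$ for $l<r$, and let $\bar q_r>0$ be arbitrary for now. By induction, $\prod_{i<l}\bar q_i=1/Y_l$ and $1-\sum_{i<l}\bar q_i=\kappa_l/Y_l$. We claim that for $j\leq r$,
$$
\prod_{i\leq j}q_i<\prod_{i\leq j}\bar q_i\quad\Rightarrow\quad
\sum_{i\leq j}(\bar q_i-q_i)\geq q_j\log\prod_{i\leq j}\frac{\bar q_i}{q_i}>0.
\eqno{(*)}
$$
Take the largest $l\leq j$ with $\prod_{i<l}q_i\geq\prod_{i<l}\bar q_i$; the value $l=0$ qualifies. The hypothesis gives $\sum_{i<l}q_i\leq\sum_{i<l}\bar q_i$. The sums $S_h=\sum_{i=l}^h\log(\bar q_i/q_i)$ are positive for $l\leq h\leq j$, and $S_j\geq\log\prod_{i\leq j}(\bar q_i/q_i)$. Now $(*)$ follows from
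$$
\sum_{i=l}^j(\bar q_i-q_i)\geq\sum_{i=l}^jq_i\log\frac{\bar q_i}{q_i}
=\sum_{h=l}^{j-1}(q_h-q_{h+1})S_h+q_jS_j\geq q_jS_j.
$$

For (1), take $\bar q_r=\kappa_r/Y_r$, so that $\sum\bar q_i=1$, and apply $(*)$ with $j=r$.

If all $\kappa_l=1$, then $Y_l=y_l$. We get $1-\sum_{i<r}q_i\geq 1/y_r$ from the hypothesis if $\prod_{i<r}q_i\geq 1/y_r$, and from $(*)$ otherwise. This implies (2).

For (3), take $\bar q_r=1/(y_r-1)$. Then $\prod\bar q_i$ and $\sum\bar q_i-1$ both equal $\bar\eta=1/(y_r(y_r-1))$. If $\eta<\bar\eta$, then $(*)$ gives
$$
\bar\eta-\eta\geq q_r\log(\bar\eta/\eta)>q_r(\bar\eta-\eta)/\bar\eta.
$$
So $q_r<\bar\eta\leq 1/y_r$, contrary to (2).\qed

\begin{cor}\label{crit.cor}
If $N$ is critical and $|N|=r+1$, then $D_N\leq y_r^2$ and $Q_i^N\geq 1/y_r$ for $i\in N$. If $V$ is critical, then $d\leq y_n(y_n-1)$.
\end{cor}

Proof. By (\ref{lin.lem}.5), we can apply (\ref{comp.lem}) to the $Q_i^N$ in decreasing order, with all $\kappa_l=1$. Together with (\ref{lin.lem}.4) this gives the first assertion. The numbers $D_Va_i/d$ are integers, so $d$ divides $D_V$. Hence $\prod q_i\leq 1/d\leq\sum q_i-1$, and (\ref{comp.lem}.3) gives the second.\qed
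\medskip

If $V$ is not critical and $d$ is large, then the weights lie on a series.

\begin{prop}\label{series.prop}
In the setting of (\ref{vert.say}), put $z=y_{n-1}$. Assume that $V$ is not critical and that $d>3Iz^3$. Then there is an $N\subsetneq V$ with $\rho_N=0$ and $D_N\leq z^2$, such that $Q=Q^N$ and $c=a-dQ$ have the following properties.
\begin{enumerate}
\item Every monomial $x^p$ of degree $d$ satisfies $c\cdot p\geq 0$. Equality holds if $\sum_{v\notin N}p_v\leq 1$.
\item $\#\{w:c_w\geq 2\tau\}\geq\#\{j:c_j\leq-\tau\}$ for every $\tau>0$. The positive entries of $c$ add up to at most $2I$.
\item For $M=D_N\prod_{v\notin N}a_v$, the vector $u=MQ$ defines a series starting at $(a;d)$. If $(a;d)$ is well formed, then some multiple of $u$ defines a series of well formed weight systems.
\end{enumerate}
\end{prop}

Proof. Let $K\subsetneq V$ be critical. By (\ref{crit.cor}), $D_K\leq z^2$ and $Q_i^K\geq 1/z$ for $i\in K$. By (\ref{lin.lem}.2--3),
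$$
\rho_K+\frac Id=\sum_{v\notin K}\lambda_v^Kq_v
\geq\Bigl(1-\sum_i\beta_i^K\Bigr)\max_{v\notin K}q_v\geq\frac{\rho_K}2.
$$
If $\rho_K<0$, this gives $I/d\geq 1/(2D_K)\geq 1/(2z^2)$, which is false. So $\rho_K=0$. Since $\beta_i^K\leq 1/m_i=Q_i^K$ whenever $i\in K$ and $i\to v\notin K$, we obtain
$$
I=\sum_{v\notin K}\lambda_v^Ka_v\qtq{and}
\lambda_v^K\geq\sum_{i\in K,\ i\not\to v}Q_i^K\geq 0.
$$

We first find an $N\subsetneq V$ with
$$
\rho_N=0,\qquad D_N\leq z^2,\qquad a_v\leq zI\ \mbox{ for } v\notin N.
\eqno{(**)}
$$
If no vertex receives an arrow from every element of $K$, then $\lambda^K_v\geq 1/z$ for all $v\notin K$, and $N=K$ works. Suppose that $i\to v$ for all $i\in K$. Then $\lambda_v^K=0$, while $\lambda_w^K=1$ and $a_w\leq I$ for the other $w\notin K$. If $a_v\leq I$, we can again take $N=K$.

So assume that $a_v>I$. Since $|K|\geq 2$, (\ref{ws.defn}.1) gives a monomial $x^p$ of degree $d$ with $p_v=0$ and $\sum_{w\notin K}p_w\leq 1$. For $i\in K$ we have $q_i=(1-q_v)Q_i^K$, hence
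$$
1\geq(1-q_v)\,Q^K\cdot p\geq 1-I/d>1-q_v.
$$
Thus $Q^K\cdot p\geq 1+1/D_K$. This forces $q_v\geq 1/(D_K+1)$, so $m_v\leq D_K+1$. Take $N=K\cup\{v\}$. By (\ref{lin.lem}.3), $\rho_N=0$. Therefore $N\neq V$, and $D_K\leq y_{n-2}^2$ by (\ref{crit.cor}). A cycle in $N$ can only have length 2, so
$$
D_N\leq m_vD_K\leq y_{n-2}^2(y_{n-2}^2+1)\leq z^2.
$$
This proves $(**)$.

We have $c_v=a_v$ for $v\notin N$, and $m_ic_i=-c_{e(i)}$ for $i\in N$. So $\max|c_i|$ is attained outside $N$, and $|c_i|\leq zI/m_i\leq 2zIq_i$ for $i\in N$. If $x^p$ has degree $d$, it follows that $|\sum_{i\in N}p_ic_i|\leq 2zI$. On the other hand, $c\cdot p=d(1-Q\cdot p)$ is an integer multiple of $d/D_N>3zI$. This gives (1).

Let $J=\{j:c_j\leq-\tau\}\subset N$, and let $x_w\prod_{j\in J}x_j^{p_j}$ have degree $d$. As $a_w\leq d/2$ and $a_j<dQ_j\leq d/2$, we have $\sum p_j\geq 2$. So $c_w\geq 2\tau$ by (1), and (\ref{ws.defn}.1) gives the inequality in (2). Integrating over $\tau$ shows that $\sum_{c_i>0}c_i\geq 2\sum_{c_i<0}|c_i|$. Since $\sum c_i=I$, the rest of (2) follows.

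Let $x^p$ have degree $d$. For the weights $a+tu$, its degree falls short of $d+tM$ by $tM(1-Q\cdot p)$. By (1), this is a nonnegative multiple of each $a_v$ with $v\notin N$, and these weights do not change with $t$. If $J\subset N$, the difference is $0$ for the monomials in (\ref{ws.defn}.1). If $J$ contains some $v\notin N$, we make it up by a power of $x_v$. So (\ref{ws.defn}.1) holds for all $t\geq 0$. The weights stay coprime because $a_v$ divides $u$.

Finally let $(a;d)$ be well formed, and set $U=D_NQ$. A prime dividing $n$ entries of $a+tu$ divides some $a_v$ with $v\notin N$, or else $|N|=n$ and it divides $U_ia_j-U_ja_i$ for all $i,j\in N$. In the second case these integers are not all $0$. Otherwise the primitive vector $(a_i)_{i\in N}$ would be proportional to $U$, giving $d\leq D_N+2I$. So only finitely many primes can occur, and we multiply $u$ by their product.\qed
\medskip

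This yields the result for arbitrary index.

\begin{thm}\label{all.thm}
Let $(a_0,\dots,a_n;d)$ be a quasi smooth weight system of index $I\geq 1$ such that
$$
d>\max\{y_n(y_n-1),\ 3Iy_{n-1}^3\}.
$$
Then it belongs to a series, whose members can be taken well formed if $(a;d)$ is. Moreover, one of the following holds.
\begin{enumerate}
\item In suitable coordinates the general equation is $x_0x_1+F(x_2,\dots,x_n)$, and $a_2+\cdots+a_n=I$.
\item $a=dQ+c$, where $Q\geq 0$ is a rational vector with $\sum Q_i=1$, common denominator at most $y_{n-1}^2$ and some entry equal to $0$, and the positive entries of $c$ add up to at most $2I$.
\end{enumerate}
For given $n$ and $I$, finitely many series contain all these weight systems which are not as in (1).

For every $n\geq 2$ there is a quasi smooth weight system of index $1$ and degree $y_n(y_n-1)$ which belongs to no series.
\end{thm}

Proof. If some $a_i>d/2$, use (\ref{split.say}). Otherwise $V$ is not critical by (\ref{crit.cor}), and (\ref{series.prop}) applies. For given $n$ and $I$ there are finitely many possible triples $(Q,c,M)$. For each triple and each residue class of $d$ modulo $M$, the series starting at the least $d$ that occurs contains all the others.

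For the last assertion consider
$$
x_0^{s_0}+x_1^{s_1}+\cdots+x_{n-1}^{s_{n-1}}+x_n^{y_n-1}.
$$
The exponents are pairwise coprime. The degree is $y_n(y_n-1)$, the index is 1 and the smallest weight is $y_n>2$. In both (1) and (2) some weight is at most $2I$. Since weights do not decrease along a series, this example lies in none.\qed

\begin{cor}\label{jk.cor}
Let $n\geq 4$ and let $(a;d)$ be well formed and quasi smooth of index $1$. If $d>y_n(y_n-1)$, then $(a;d)$ is standard. The same holds if $V$ is not critical and $d>3y_{n-1}^3$.
\end{cor}

Proof. By (\ref{split.say}), all $a_i\leq d/2$. We have $y_n(y_n-1)>3y_{n-1}^3$, so by (\ref{crit.cor}) it is enough to prove the second assertion. Take $N,Q,c$ as in (\ref{series.prop}) and set $S=V\setminus N$. Then $\sum_{v\in S}a_v\leq 2$.

Suppose that this sum is 1. Then $|N|=n$ and $\sum_{i\in N}c_i=0$. These $c_i$ are not all $0$, since otherwise the coprimality of the $a_i=dQ_i$ would give $d\mid D_N$. Every $i\in N$ with $c_i>0$ has an arrow to some $j$ with $c_j=-m_ic_i<0$. So $\sum_{i\in N,\,i\to j}1/m_i\geq 1$ for some $j$ with $c_j<0$. These $i$ satisfy $Q_i=(1-Q_j)/m_i$, and $\sum Q_i=1$. Hence they make up all of $N\setminus\{j\}$, and $c_i>0$ for every $i\neq j$. Now (\ref{ws.defn}.1) for $J=N\setminus\{j\}$ gives a monomial without $x_j$, which violates the equality in (\ref{series.prop}.1).

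So $\sum_{v\in S}a_v=2$. Then $c_i\leq 0$ on $N$, and the negative entries add up to $-1$. By (\ref{series.prop}.2) there are at most $|S|$ of them. Each one is $c_i=-a_{e(i)}/m_i$ with $e(i)\in S$, and then $Q_i=1/m_i$. If $|S|=2$, there must be two, both with $Q_i=1/2$. This forces $|N|=2$ and $n=3$, which is excluded.

Thus $S=\{v\}$ and $a_v=2$. There is one negative entry $c_i=-1$, with $m_i=2$ and $a_i=d/2-1$. The remaining $n-1$ weights have $c_j=0$ and add up to $d/2$. Write them as $kb_j$ with the $b_j$ coprime. Well formedness makes $k$ odd. If $J$ is a set of these indices, then every $w$ in (\ref{ws.defn}.1) has $c_w=0$ by (\ref{series.prop}.1). So $(b;2\sum b_j)$ is quasi smooth.\qed
\medskip

The example at the end of (\ref{all.thm}) is not well formed. We now turn to the exact bound for well formed weights of index 1.

\begin{say}[Adding one variable at a time]{\ }\label{rec.say}

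The definitions in (\ref{vert.say}) make sense for any graph $\Gamma$ of the kind considered there and any integers $m_i\geq 2$, and (\ref{lin.lem}) still holds. For $K=\{0,\dots,j-1\}$ we write $D_j,R_j,Q^j,\beta^j$. Set
$$
\mu_j=1-Q^j_{e(j)}\qtq{and}
\gamma_j=\mu_j\Bigl(1-\sum_{h\to j}\beta_h^j\Bigr).
$$
The formula for $D_K$ shows that $D_{j+1}=(m_j-\theta_j)D_j$ with $|\theta_j|\leq 1/2$. Here $\theta_j=0$ unless $j$ is the largest vertex of a cycle. Both $\gamma_j$ and $\theta_j$ depend only on $\Gamma$ and $m_0,\dots,m_{j-1}$. Eliminating the first $j$ unknowns gives $Q_j^{j+1}=\mu_jD_j/D_{j+1}$, so (\ref{lin.lem}.3) becomes
$$
R_j(m_j-\theta_j)=R_j\frac{D_{j+1}}{D_j}=\gamma_jD_j+R_{j+1}.
\eqno{(\ref{rec.say}.1)}
$$
For a weight system of index 1, put $L=-R_{n+1}$. Then
$$
d=D_{n+1}/L\qtq{and} a_n=\mu_nD_n/L.
\eqno{(\ref{rec.say}.2)}
$$
If $n$ lies on a cycle $n\to v_1\to\cdots\to v_l\to n$, then
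$$
\mu_n=1-\frac1{m_{v_1}}+\frac1{m_{v_1}m_{v_2}}-\cdots+\frac{(-1)^l}{m_{v_1}\cdots m_{v_l}}.
\eqno{(\ref{rec.say}.3)}
$$

Each step of (\ref{rec.say}.1) roughly squares $D_j$, so $\gamma_j$ enters $D_{n+1}$ with exponent about $2^{n-j}$. To keep track of this we set
$$
\alpha_h=\log(s_h/y_h)\qtq{and}\nu_h=\sum 2^{n-j}.
$$
The sum has one term for each arrow, in either direction, between $h$ and a vertex $j>h$. Note that $1/s_h\leq\alpha_h\leq 1/y_h$.
\end{say}

\begin{say}[The extremal examples]{\ }\label{ex.say}

Let $n\geq 6$ and $r=\lfloor n/2\rfloor$. Put $r'=r$ if $n$ is even and $r'=r-1$ if $n$ is odd.

Let $\Pi_2$ be the path in which $2$ is joined to $n$ and to $n-1$. For $3\leq h\leq r'$, obtain $\Pi_h$ from $\Pi_{h-1}$ by joining $h$ to $n-h+3$ and to $n-h+1$. Then $\Pi_h$ is a path on the $2h-1$ vertices $2,\dots,h,n-h+1,\dots,n$. Its ends are $n-h+1$ and $n-h+2$.

Close up $\Pi_{r'}$ by joining its ends. If $n$ is odd, add the triangle on $r,r+1,r+2$. Leave $0$ and $1$ isolated. Call the resulting graph $\Gamma_n$, and orient each of its cycles. Its numbers $\nu_h$ for $2\leq h\leq r$ are
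$$
\nu_2^*=3,\qquad \nu_h^*=5\cdot 2^{h-3}\ \ (3\leq h\leq r'),\qquad
\nu_r^*=12\cdot 2^{r-3}\ \ (n\mbox{ odd}).
$$

Choose the exponents one after the other so that
$$
R_1=\cdots=R_n=1\qtq{and} R_{n+1}=-6.
\eqno{(\ref{ex.say}.1)}
$$
When $R_j=1$, (\ref{rec.say}.1) shows that $R_{j+1}-m_j$ is an integer independent of $m_j$. So there is a unique integer choice, namely $m_j=\gamma_jD_j+\theta_j+R_{j+1}$. No two of $0,\dots,r$ are joined, hence $m_j=s_j$ for $j\leq r$ and $D_{r+1}=y_{r+1}$. Applying (\ref{lin.lem}.1) to the graph and to its reverse gives
$$
\prod_{h<j,\ h\text{ joined to }j}\Bigl(1-\frac1{m_h}\Bigr)\leq\gamma_j\leq 1.
\eqno{(\ref{ex.say}.2)}
$$
By induction, $\gamma_j\geq 36/49$ and $m_j\geq 7$ for $j\geq 2$, so the construction can be carried out. We define
$$
d_n=D_{n+1}/6=\prod_{\text{cycles }C}\Bigl(1+\prod_{i\in C}m_i\Bigr).
$$
Reversing a cycle transposes a diagonal block of $A$, which changes no $D_j$ and no $R_j$. So the $m_j$ and $d_n$ do not depend on the orientations.

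For $n=6$ one of the two resulting polynomials is
$$
x_0^2+x_1^3+x_2^7x_6+x_6^{7287487244147}x_3+x_3^{43}x_4+x_4^{1765}x_5+x_5^{2730709}x_2.
$$
The same recipe for $n=4$ gives the exponents $2,3,7,37,1301$, and so the pair of degree $336960$ in \cite{jk}.
\end{say}

\begin{prop}\label{ex.prop}
The weights $a=d_nQ^V$ and the degree $d_n$ form a well formed quasi smooth weight system of index $1$ which is not standard. Different orientations give different weight systems, even up to order. Moreover,
$$
y_n^2/d_n<12.7,\qtq{and} y_n^2/d_n<10.9\ \mbox{ if } n\neq 7.
\eqno{(\ref{ex.prop}.1)}
$$
For $3\leq i\leq r$ we have
$$
\log\frac{y_n^2}{d_n}\leq\log 6+\sum_{h=2}^i\nu_h^*\alpha_h+\frac{25\cdot 2^{i-3}}{y_{i+1}}.
\eqno{(\ref{ex.prop}.2)}
$$
\end{prop}

Proof. For $j\geq 2$ write $D_j=6D_j'$. The $Q^j_h$ and $\beta^j_h$ with $h\geq 2$ have denominators dividing $D'_j$. So
$$
R_j=D_j'-6D'_j\sum_{h\geq 2}Q^j_h\equiv D_j'\pmod 6.
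$$
For $j=n+1$ this gives $6\mid d_n$. Hence the $a_i$ are integers, and $\sum a_i=d_n+1$. Condition (\ref{ws.defn}.1) holds since $e$ is a permutation of $\{2,\dots,n\}$.

For $j\leq n$ we get $D_j'\equiv 1\pmod 6$, so the denominator of $\gamma_j$ is prime to 6. If $j<n$ lies on the cycle through $n$, then $m_j=6\gamma_jD_j'+1\equiv 1\pmod 6$. This cycle has odd length, so $a_n\equiv 1\pmod 6$ by (\ref{rec.say}.2--3).

Suppose that a prime divides all the weights except possibly $a_v$. It divides $d_n=2a_0=3a_1$, so it does not divide $a_v$. If $v\geq 2$, then $a_v=d_n-m_ia_i$ for some $i\neq v$, a contradiction. If $v\leq 1$, then the prime is 2 or 3 and divides $a_n$, again a contradiction. So the weights are well formed.

For $2\leq j<n$ we have $m_{j+1}\geq\frac{36}{49}\cdot 6(m_j-\frac12)-\frac{13}2>2m_j$. By (\ref{lin.lem}.1), the weights are strictly decreasing. So they determine $e(i)$ through $a_{e(i)}=d_n-m_ia_i$, and with it the orientations. Also $a_n\geq d_n/(2m_n)>2$, so the system is not standard.

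For $j<n$, (\ref{rec.say}.1) gives $D_{j+1}\leq y_{j+1}$ and $D_{j+1}/y_{j+1}\geq\gamma_j(D_j/y_j)^2$. Since $6d_n=D_n(\gamma_nD_n-6)$, we obtain
$$
\log\frac{y_n^2}{d_n}\leq\log 6-\sum_{j=0}^n2^{n-j}\log\gamma_j+\frac6{\gamma_nD_n-6}.
$$
The last term is less than $1/y_{r+1}$, because $\gamma_nD_n\geq(\frac{36}{49}y_{r+1})^2$. We estimate the sum by (\ref{ex.say}.2). The edges with smaller end $h\leq r$ contribute $\nu_h^*\alpha_h$. For the one or two edges with ends $r<h<j$ we have $m_h-1=\gamma_hD_h\geq\frac{36}{49}y_{r+1}$, and their numbers $2^{n-j}$ add up to at most $5\cdot 2^{r-3}$. Therefore
$$
\log\frac{y_n^2}{d_n}\leq\log 6+\sum_{h=2}^r\nu_h^*\alpha_h+\frac{2^r}{y_{r+1}}.
$$
The terms after $\nu_i^*\alpha_i$ add up to at most $\sum_{h>i}12\cdot 2^{h-3}/y_h$, which gives (\ref{ex.prop}.2).

For $n=7$ the last display bounds $y_n^2/d_n$ by $6(7/6)^3(43/42)^{12}e^{8/1806}<12.7$. For $n\neq 7$, (\ref{ex.prop}.2) with $i=3$ bounds it by $6(7/6)^3(43/42)^5e^{25/1806}<10.9$.\qed
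\medskip

In (\ref{prelim.say})--(\ref{cycles.say}) we fix $n\geq 6$ and a well formed quasi smooth weight system of index 1 which is not standard and has $d\geq d_n$. We show that it is one of the examples (\ref{ex.say}).

\begin{say}[First estimates]{\ }\label{prelim.say}

Set $T=y_n^2/d$. By (\ref{ex.prop}.1), $T<12.7$, and $T<10.9$ if $n\neq 7$. In particular $d>y_{n-1}^4/13>3y_{n-1}^3$, so $V$ is critical by (\ref{jk.cor}). Order the weights so that $a_0\geq\cdots\geq a_n$. Then $R_j\geq 1$ and $0<\gamma_j\leq 1$ for $j\leq n$. We claim that
$$
R_1=\cdots=R_{n-2}=1,\qquad R_{n-1}\leq 3,\qquad R_n\leq 12.
\eqno{(\ref{prelim.say}.1)}
$$

We have $1/d\geq 1/D_{n+1}\geq\prod q_i$. By (\ref{lin.lem}.5) and (\ref{comp.lem}.1), $T\geq\kappa_n(y_n/Y_n)^2$ for any choice of $0<\kappa_l\leq R_l$. If $\kappa_j=1$ for all $j\geq l$, then $Y_{j+1}+1\leq(Y_j+1)^2$ for these $j$. Since $y_{j+1}\geq y_j^2$, we then get
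$$
T\geq\bigl(y_l/(Y_l+1)\bigr)^{2^{n+1-l}}.
$$
Take all the $\kappa_l$ but one equal to 1. Each of the following choices contradicts the bounds on $T$.
\begin{itemize}
\item $\kappa_2=2$. Then $Y_4=1332$ and $(1806/1333)^8>11$. So $T>11$ for $n=6$, and $T>121$ for $n\geq 7$.
\item $\kappa_3=2$. Then $Y_4=1176$, so $T>1.5^8>25$.
\item $\kappa_l=2$ with $4\leq l\leq n-2$. Then $Y_l\leq\frac{44}{43}y_l$ and
$Y_{l+1}+1\leq\frac12(\frac{44}{43})^2y_{l+1}+1\leq y_{l+1}/1.9$. So $T\geq 1.9^4>13$.
\item $\kappa_{n-1}=4$. Then $Y_{n-1}\leq 1.002\,y_{n-1}$ and $Y_n\leq 1.002^2y_n/4$, so $T>15$.
\item $\kappa_n=13$. Then $Y_n\leq 1.001\,y_n$, so $T>12.9$.
\end{itemize}
This leaves $R_1=m_0-1$. The number $R_2$ is $(m_0-1)(m_1-1)$ if $0$ and $1$ are joined, and one less otherwise. As $R_2=1$, either $m_0=2$, or $(m_0,m_1)=(3,2)$ and $0,1$ are not joined. In the latter case $q_1\leq q_0\leq 1/3$, so $q_2\geq q_{e(1)}=1-2q_1\geq 1/3$. Then $q_0+q_1+q_2\geq 1$, contrary to (\ref{lin.lem}.5). This proves (\ref{prelim.say}.1).

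Now (\ref{rec.say}.1) gives $D_j\leq y_j$ for $j\leq n-2$, and $D_{n-1}\leq 1.002\,y_{n-1}$. It also gives $D_{j+1}+6\leq(D_j+6)^2$ for all $j\leq n$. Since $D_{n+1}\geq d>y_n^2/12.7$, we conclude that
$$
D_n\geq y_n/3.6\qtq{and} D_j\geq y_j/1.9\quad(5\leq j<n).
$$
Write $G_j=\gamma_jD_j$. For $j<n$, both $G_j$ and $m_j$ are at least $D_{j+1}/D_j-R_{j+1}$. So they are at least $y_j/1.91$ for $4\leq j\leq n-2$, and at least $y_j/4$ for $j=n-1$. Hence
$$
\sum_{j=t}^{n-1}\frac1{G_j}\leq\frac2{y_t}\qtq{and}
\sum_{j=t}^{n-1}\frac1{m_j}\leq\frac2{y_t}\qquad(4\leq t\leq n-2).
\eqno{(\ref{prelim.say}.2)}
$$
\end{say}

\begin{say}[The effect of the arrows on the degree]{\ }\label{cost.say}

Fix $t$ with $4\leq t\leq n-2$. Let $H_t$ be the set of vertices $h<t$ which are not joined to any vertex smaller than $t$. Put $\sigma=1$ if $R_{n-1}=R_n=1$, and $\sigma=1.9$ otherwise. Define
$$
P_t=L\sigma\Bigl(\frac{y_t}{D_t}\Bigr)^{2^{n+1-t}}
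\prod_{h\in H_t}\Bigl(\frac{s_h}{y_h}\Bigr)^{\nu_h}.
$$
Every factor is at least 1. We claim that
$$
\log P_t\leq\log T+13/y_t.
\eqno{(\ref{cost.say}.1)}
$$

Set $\epsilon=2/y_t$, $g_j=-\log\gamma_j$ and $\xi_j=\log(y_j/D_j)+0.01\log R_j$. For $t\leq j<n$, (\ref{rec.say}.1) says that
$$
\log\frac{y_{j+1}}{D_{j+1}}=\log\frac{y_j}{D_j}+\log R_j
+\log\frac{y_j+1}{G_j+1}-\log\frac{G_j+R_{j+1}}{G_j+1}.
$$
The last logarithm is at most $(R_{j+1}-1)/G_j\leq 0.01\log R_{j+1}$, as $G_j\geq 900$ and $R_{j+1}\leq 12$. By the convexity of $\log(e^x+1)$, the one before it is at least $\omega_j\log(y_j/G_j)$, where $\omega_j=G_j/(G_j+1)$. Starting from $\xi_t\geq 0$, we obtain inductively that
$$
\xi_{j+1}\geq\omega_j(2\xi_j+g_j+0.98\log R_j)\geq 0.
$$
Also $D_{n+1}\leq\gamma_nD_n^2/R_n$, so $\log T\geq\log L+2\xi_n+g_n+0.98\log R_n$. By (\ref{prelim.say}.2), $\prod\omega_j\geq 1-\epsilon$. Since $2^{0.98}>1.9$, these combine to give
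$$
\log T\geq(1-\epsilon)\Bigl(\log(L\sigma)+2^{n+1-t}\log\frac{y_t}{D_t}
+\sum_{j=t}^n2^{n-j}g_j\Bigr).
$$

Let $h\in H_t$. Then $m_h=D_h+1\leq s_h$. For $t\leq j\leq n$, (\ref{vert.say}.1), (\ref{lin.lem}.1--2) and (\ref{prelim.say}.2) show that $Q^j_h$ and $\beta^j_h$ are at least $(1-\epsilon)/s_h$. So $\gamma_j$ is at most the product of the numbers $(y_h+\epsilon)/s_h$, with one factor for each arrow between $j$ and some $h\in H_t$. As $y_h\alpha_h\geq\log 2$, we have
$$
\log\frac{s_h}{y_h+\epsilon}\geq\alpha_h-\frac{\epsilon}{y_h}\geq(1-1.5\epsilon)\alpha_h.
$$
It follows that $\log T\geq(1-5/y_t)\log P_t$. Thus $\log P_t<2.6$, and (\ref{cost.say}.1) follows. In particular,
$$
P_4<13,\qtq{and} P_4<11\ \mbox{ if } n\neq 7.
\eqno{(\ref{cost.say}.2)}
$$
\end{say}

\begin{say}[Two consequences of well formedness]{\ }\label{wf.say}

A {\it source} is a vertex which receives no arrow. If $v$ is a source and $K=V\setminus\{v\}$, then $D_V=m_vD_K$ and $q_i=Q_i^K$ for $i\in K$. These $a_i$ are coprime, so $d\mid D_K$. Hence
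$$
\mbox{$m_v$ divides $L$ for every source $v$.}
\eqno{(\ref{wf.say}.1)}
$$

Next assume that $0$ is isolated, that $R_n=1$ and that $L\in\{2,6\}$. The determinant of $A_{\{1,\dots,n-1\}}$ is $D_n/2$. It is congruent to $R_n$ modulo 2, so it is odd. The degree $d=2a_0$ is even. If $a_n$ were even, then the equations $m_ia_i+a_{e(i)}=d$ for $1\leq i<n$ would make all of $a_1,\dots,a_n$ even. So $a_n$ is odd, and $\mu_n$ is a 2-adic unit by (\ref{rec.say}.2).

If $n$ lies on a cycle, follow it backwards from $n$. The same equations show that the weights and the exponents of its other vertices are odd. By (\ref{rec.say}.3), $\mu_n$ is congruent to the length of the cycle modulo 2. Thus, under the three assumptions above,
$$
\mbox{$\mu_n$ is a 2-adic unit, and a cycle through $n$ has odd length.}
\eqno{(\ref{wf.say}.2)}
$$
\end{say}

\begin{say}[The four largest weights]{\ }\label{four.say}

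Suppose that some $h\in\{0,1\}$ is joined to a vertex $j$ with $h<j\leq 3$, and take $j$ minimal. Then $\gamma_j\leq 1-1/s_h$. For $j=1,2,3$, (\ref{rec.say}.1) gives $D_4\leq 420,\ 930,\ 1218$ respectively. So $P_4\geq(1806/1218)^8>13$, which is impossible. Hence $0,1\in H_4$ and $(m_0,m_1,m_2)=(2,3,7)$.

Let $\ell$ be the number of sources and $\phi$ the number of vertices with no outgoing arrow. Let $\chi$ be the sum of $(\mbox{indegree}-1)$ over the vertices which are not sources. Counting the arrows in two ways gives
$$
\phi+\chi=\ell.
$$
If $\ell=0$, then $\Gamma$ is a union of cycles. So $\nu_0\geq 2$ and $\nu_0+\nu_1\geq 1+1+2+2$. This gives $P_4\geq 2^2(3/2)^4>13$. Therefore $\ell\geq 1$ and $L\geq 2$.

Assume for a moment that $\ell=1$, that $h\geq 1$ and that $0,\dots,h\in H_4$. At least $2(h+1)-1-\phi=2h+\chi$ arrows meet $\{0,\dots,h\}$. At most $2+\chi$ arrows meet $n$, and at most $4+\chi$ meet $\{n-1,n\}$. So in this situation
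$$
\nu_0+\cdots+\nu_h\geq 2,\ 6,\ 14\qtq{for} h=1,\ 2,\ 3.
\eqno{(\ref{four.say}.1)}
$$

Suppose that $2$ and $3$ are joined. Then $\gamma_3\leq 6/7$, so $(y_4/D_4)^8\geq(43/37)^8>3.3$ and $L\leq 3$. For $v\geq 2$ we have $m_v\geq 1/(2q_v)\geq 7/2$. So $\ell=1$ by (\ref{wf.say}.1). Now (\ref{four.say}.1) gives $P_4>2\cdot 3.3\cdot(3/2)^2>13$, a contradiction.

Thus $H_4=\{0,1,2,3\}$, $m_3=43$ and
$$
P_4=L\sigma\,2^{\nu_0}(3/2)^{\nu_1}(7/6)^{\nu_2}(43/42)^{\nu_3}<13.
$$
The four bases decrease, so lower bounds for the partial sums of the $\nu_h$ give a lower bound for $P_4$. For $v\geq 3$ we have $m_v\geq 43/2>L$, so $v$ is not a source. If $2$ is a source, then $L=7$. Then $0$ is not a source and $P_4\geq 14$. So all the sources lie in $\{0,1\}$.

\medskip
{\it Case 1: $\ell=1$.} By (\ref{four.say}.1),
$$
P_4\geq L\sigma\,(4/3)^{\nu_0}(3/2)^2(7/6)^4(43/42)^8>5L\sigma\,(4/3)^{\nu_0}.
$$
Hence $L=2$, $\sigma=1$ and $\nu_0=0$. So $0$ is isolated, $\chi=0$, and the rest of $\Gamma$ is a union of cycles. By (\ref{wf.say}.2), the cycle through $n$ is odd. This implies $\nu_1\geq 3$. Also, the four arrows meeting $\{1,2\}$ cannot all meet $\{n-1,n\}$, for then these four vertices would form even cycles. So $\nu_1+\nu_2\geq 1+1+2+4$, and $P_4\geq 2(3/2)^3(7/6)^5>14$. This case does not occur.

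\medskip
{\it Case 2: $\ell=2$.} Here $6\mid L$ and $\nu_2\geq 1$. So $P_4<13$ forces $L=6$, $\sigma=1$, $\nu_0=0$ and $\nu_1\leq 1$. In particular (\ref{wf.say}.2) applies. Suppose that $\nu_1=1$, that is, $1\to n$.

If $2$ has an outgoing arrow, then $\nu_2\geq 3$, because $n\to 2\to n$ is excluded. So $P_4\geq 9(7/6)^3>14$.

If $2$ has no outgoing arrow, then $\phi=2$ and $\chi=0$. An arrow $n\to 2$ would give $\mu_n=6/7$, contrary to (\ref{wf.say}.2). So $\nu_2\geq 2$. The vertex $3$ has an incoming and an outgoing arrow. The latter does not end at $n$, because $1\to n$ and $\chi=0$. So $\nu_3\geq 3$, and $P_4\geq 9(7/6)^2(43/42)^3>13.1$.

\medskip
Therefore $\nu_1=0$. We have shown that $0$ and $1$ are isolated, that the rest of $\Gamma$ is a union of cycles, that the cycle through $n$ is odd, and that (\ref{ex.say}.1) holds.
\end{say}

\begin{say}[The cycles]{\ }\label{cycles.say}

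We prove by induction that $\Gamma$ contains $\Pi_i$ for $2\leq i\leq r'$.

Since $n$ does not lie on a 2-cycle, $\nu_2\geq 3$. Suppose that $\nu_2\geq 4$. Then $P_4\geq 6(7/6)^4>11$, so $n=7$ by (\ref{cost.say}.2). The six vertices $2,\dots,7$ carry an odd cycle, so they form two triangles. The vertices $2$ and $3$ lie in different ones, hence $\nu_2+\nu_3=1+2+4+8$. This gives $P_4\geq 6(7/6)^4(43/42)^{11}>14$, a contradiction. So $\nu_2=3$, which means that $\Gamma$ contains $\Pi_2$.

Let $3\leq i\leq r'$ and assume that $\Gamma$ contains $\Pi_{i-1}$. The two arrows at $i$ join it to vertices $j$ with $i<j\leq n-i+3$. Each of the ends $n-i+3$ and $n-i+2$ of $\Pi_{i-1}$ can be used at most once. They cannot both be used, as this would close an even cycle through $n$. So either $i$ is joined to $n-i+3$ and $n-i+1$, or
$$
\nu_i\geq 6\cdot 2^{i-3}=\nu_i^*+2^{i-3}.
$$
Take $t=i+1\leq n-2$. Then $H_t=\{0,\dots,i\}$ and $\log P_t=\log 6+\sum_{h=2}^i\nu_h\alpha_h$, where $\nu_h=\nu_h^*$ for $h<i$. Since $d\geq d_n$, (\ref{cost.say}.1) and (\ref{ex.prop}.2) give
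$$
(\nu_i-\nu_i^*)\alpha_i\leq\frac{25\cdot 2^{i-3}+13}{y_{i+1}}\leq\frac{38\cdot 2^{i-3}}{y_{i+1}}.
$$
But $\alpha_i\geq 1/s_i=y_i/y_{i+1}\geq 42/y_{i+1}$. This rules out the second alternative, and $\Gamma$ contains $\Pi_i$.

If $n$ is even, then $\Pi_{r'}$ passes through all of $2,\dots,n$, so its ends are joined. If $n$ is odd, three vertices remain. The odd cycle through $n$ uses none or two of them, and a single vertex cannot form a cycle. So it uses none, and the three form a triangle. In both cases $\Gamma$ is an orientation of $\Gamma_n$. The exponents are then determined by (\ref{ex.say}.1), and $d=d_n$.
\end{say}

Combining this with (\ref{ex.prop}), we have proved the exact bound.

\begin{thm}\label{main.thm}
Let $n\geq 6$ and let $X_d\subset\p(a_0,\dots,a_n)$ be an anticanonically embedded quasi smooth Fano hypersurface with well formed weights. Up to the order of the weights, at least one of the following holds.
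\begin{enumerate}
\item $X$ is of the form
$$
X_{2k\sum b_i}\subset\p\bigl(2,kb_1,\dots,kb_{n-1},k\textstyle\sum b_i-1\bigr),
$$
where $k$ is odd and $(b_1,\dots,b_{n-1};2\sum b_i)$ is quasi smooth.
\item $d\leq d_n$, where $d_n$ is defined in (\ref{ex.say}).
\end{enumerate}
The families with $d=d_n$ which are not as in (1) are exactly those constructed in (\ref{ex.say}). There are 2 of them if $n$ is even and 4 if $n$ is odd.\qed
\end{thm}

\begin{rem}
The extremal examples have $P_4\geq 6(7/6)^3(43/42)^5>10.7$. So (\ref{cost.say}.1) gives $y_n^2/d_n>10.6$, which with (\ref{ex.prop}.1) is the estimate stated at the beginning. All their weights exceed 2, so by (\ref{all.thm}) they belong to no series of any kind.

For $n\leq 5$ the largest sporadic degree can be read off from the lists of \cite{jk1, jk, bk}. For $I\geq 2$ we do not determine the largest sporadic degree, and we do not claim that the term $3Iy_{n-1}^3$ in (\ref{all.thm}) is optimal.
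\end{rem}

\end{document}
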